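\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{Tame stable reduction of curves by a genus count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth curve of genus at least two over the fraction field of a
henselian discrete valuation ring with algebraically closed residue field. By
theorems of T.~Saito and L.~H.~Halle, the multiplicities of the principal
components of the minimal strict normal crossings model determine the tame
extensions over which $X$ has stable reduction. We give a short proof of both
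theorems, by computing the genus of $X$ in two ways and comparing the results.
The proof needs no description of quotient singularities or of their
resolutions, and no vanishing cycles, logarithmic geometry or analytic geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a henselian discrete valuation ring with fraction field $K$ and
algebraically closed residue field, and let $X/K$ be a smooth, projective,
geometrically connected curve of genus $g\geq 2$. By the theorem of Deligne and
Mumford \cite{DM}, $X$ acquires stable reduction over a finite separable
extension of $K$. Inside a separable closure there is one such extension $L$
that is contained in all the others (\cite{Liu}, Theorem 10.4.44).

Saito \cite{Saito} showed how to decide from a normal crossings model whether
$L/K$ is tamely ramified. Halle \cite{Halle} determined $L$ in that case,
extending a result of Xiao \cite{Xiao} in characteristic zero, and reproved
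Saito's criterion along the way. He computes the completed local rings of a
normalized base change of the model, resolves the resulting cyclic quotient
singularities, and contracts the non-reduced components. For the converse he
uses the resolution of the Galois quotient of a semi-stable model, described by
Viehweg \cite{Viehweg} and Lorenzini \cite{Lorenzini}. Other proofs of one or
both theorems rest on $\ell$-adic nearby cycles \cite{Nicaise}, on logarithmic
geometry \cite{Saito2,Stix,Nagamachi}, or on tame forms of analytic discs and
annuli \cite{FT}.

Here we contract \emph{before} changing the base, and we compute the
normalization only at the generic points of the special fiber. The
Riemann--Hurwitz formula then shows that the genus of $X$ leaves no room for any
singularity worse than a node. The same equation, read in the other direction,
gives the converse.

\subsection{Notation}
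We keep $R$, $K$, $X$, $g$ and $L$ as above. The ring $R$ need not be complete
or excellent.

$\pi=$ a uniformizer of $R$.

$k=$ the residue field, of characteristic $p\geq0$. If $p=0$, every positive
integer counts as prime to $p$.

$K_d=K(\pi^{1/d})$, for $d$ prime to $p$. These are all the finite tame
extensions of $K$, and $K_d/K$ is Galois with group $\boldsymbol{\mu}_d$.

\subsection{Models}
A \emph{model} of $X$ is a normal, flat, projective $R$-scheme with generic
fiber $X$. It is \emph{semi-stable} if its special fiber is reduced with at
worst nodes. It is an \emph{SNC-model} if it is regular and its reduced special
fiber has strict normal crossings. A component of the special fiber of an
SNC-model is \emph{principal} if it has positive genus or meets the other
components in at least three points.

Besides intersection theory on regular models, Castelnuovo's criterion and
Zariski's connectedness theorem, we use the following textbook facts.

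\begin{enumerate}
\item[(A)] There is a minimal SNC-model $\X_{\min}$, from which every SNC-model
is obtained by successively blowing up closed points. Every model is dominated
by an SNC-model (\cite{Liu}, Proposition 9.3.36 and Section 9.2).

\item[(B)] Since $R$ is henselian, any proper subset of the set of components of
the special fiber of a model can be contracted, and the result is a model
(\cite{BLR}, Section 6.7, Proposition 4).

\item[(C)] The curve $X$ has stable reduction if and only if it has a
semi-stable model, and then its minimal regular model is semi-stable
(\cite{Liu}, Theorem 10.3.34).

\item[(D)] Let $Y$ be a reduced projective curve over $k$, with normalization
$\nu:C\to Y$. For a closed point $y$, put $r_y=\#\nu^{-1}(y)$ and
$\delta_y=\dim_k(\nu_*\OO_C/\OO_Y)_y$. Then
$\chi(\OO_C)=\chi(\OO_Y)+\sum_y\delta_y$ and $\delta_y\geq r_y-1$. The point $y$
is smooth if and only if $\delta_y=0$, and is a node if and only if
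$(r_y,\delta_y)=(2,1)$ (\cite{Liu}, Section 7.5).
\end{enumerate}

\subsection{The theorems of Saito and Halle}
Let $n$ be the least common multiple of the multiplicities of the principal
components of $\X_{\min}$.

\begin{thm}[\cite{Saito}, Theorem 3; \cite{Halle}, Section 7]\label{main}
The following are equivalent.
\begin{enumerate}
\item The extension $L/K$ is tamely ramified.
\item The integer $n$ is prime to $p$.
\item Each component of the special fiber of $\X_{\min}$ with multiplicity
divisible by $p$ is rational, meets the other components in exactly two points,
and has only neighbors of multiplicity prime to $p$.
\end{enumerate}
When they hold, $L=K_n$.
\end{thm}

We prove that, for $d$ prime to $p$, the curve $X$ has stable reduction over
$K_d$ if and only if $n$ divides $d$. The existence of $L$ plays no part in
this, and is needed only to phrase the result as above.

\subsection{Earlier work}
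Several ingredients are borrowed. Models obtained by contracting chains of
rational curves appear in \cite{FT,Nagamachi}, and the use of the Galois
quotient for the converse comes from \cite{Viehweg,Lorenzini,Halle}. The Kummer
covers of Lemma \ref{kummer} and their genera are well known
\cite{Halle,HN,MM}. Formula \eqref{genus} is classical, and estimates like the
one in Proposition \ref{alpha} belong to the combinatorics of degenerate fibers
developed in \cite{AW,Saito,Nicaise}. Measuring the failure of semi-stability by
$\delta$-invariants is a familiar device; see \cite{ArzW}. Proposition
\ref{identity} is a global counterpart of the agreement between the formulas of
A'Campo \cite{ACampo} and Milnor \cite{Milnor} for the Euler characteristic of a
Milnor fiber, and Waeterschoot \cite{Wae} studies wild quotient singularities
with sums similar to our $\alpha$. The contribution of this paper is to show that
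this one identity can replace the local analysis in both directions.

\subsection{Overview}\mbox{}

$\bullet$ In Section 2 we attach to a contraction of an SNC-model integers
$\alpha(z)$, which detect contracted principal components.

$\bullet$ In Section 3 we attach to the normalized base change of the
contracted model integers $\beta(y)$, which detect singularities worse than
nodes, and we show that $\sum\alpha(z)=\sum\beta(y)$.

$\bullet$ In Section 4 we deduce Theorem \ref{main}.

\section{Tails and principal components}

\subsection{The genus formula}
Let $\X$ be any SNC-model of $X$. For a component $E$ of $\X_k$, let $N_E$ be
its multiplicity, let $v(E)$ be the number of points where it crosses other
components, and put $e(E)=2g(E)-2+v(E)$. For a closed point $x\in\X_k$, let
$m(x)$ be the greatest common divisor of the multiplicities of the one or two
components through $x$.

By adjunction, $e(E)=(K_{\X/R}+(\X_k)_{\mathrm{red}})\cdot E$. Since
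$K_{\X/R}\cdot\X_k=2g-2$ and $(\X_k)_{\mathrm{red}}\cdot\X_k=0$, we get
\begin{equation}\label{genus}
2g-2=\sum_E N_E\,e(E).
\end{equation}
Non-principal components have $e(E)\leq 0$, so there is at least one principal
component.

\subsection{Tails}
\begin{dfn}
A \emph{tail} is a sequence $E_1,\dots,E_s$ of $s\geq1$ distinct non-principal
components, each meeting the next, with $v(E_1)=1$.
\end{dfn}

As $\X_k$ is connected and has a principal component, a tail meets the rest of
$\X_k$ in exactly one point $x$, where $E_s$ crosses a further component
$E_{s+1}$. We say that the tail is \emph{attached} to $E_{s+1}$ at $x$.

\begin{lemma}\label{tail}
We have $m(x)=N_{E_1}$. If the tail contains no $(-1)$-curve, then
$N_{E_1}\leq N_{E_{s+1}}/2$.
\end{lemma}

\begin{proof}
Put $N_0=0$, $N_i=N_{E_i}$ and $b_i=-E_i^2$. For $1\leq i\leq s$, the relation
$E_i\cdot\X_k=0$ reads $N_{i-1}+N_{i+1}=b_iN_i$. Hence
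$\gcd(N_s,N_{s+1})=\dots=\gcd(N_0,N_1)=N_1$. If all these $b_i$ are at least $2$,
then $N_{i+1}-N_i\geq N_i-N_{i-1}$, and so $N_{s+1}\geq(s+1)N_1$.
\end{proof}

\subsection{Contractions}\label{setup}
Let $\rho:\X\to\Z$ be a morphism of models. Let $\F$ be the non-empty set of
components that $\rho$ does not contract. The disjoint union
$D=\coprod_{F\in\F}F$ is the normalization of $(\Z_k)_{\mathrm{red}}$. We call
the points of $D$ above a closed point $z\in\Z_k$ the \emph{branches} of $z$.

The fiber $\rho^{-1}(z)$ is connected, so it is a point or a curve. If it is a
curve, the branches of $z$ are the points where it meets the rest of $\X_k$. Put
$\varepsilon(z)=m(x)$ if $\rho^{-1}(z)$ is a curve and $z$ has a single branch
$x$, and $\varepsilon(z)=0$ in all other cases. Define
$$
\alpha(z)=\varepsilon(z)+\sum_{E\subset\rho^{-1}(z)}N_E\,e(E).
$$

\begin{prop}\label{alpha}
Let $T=\rho^{-1}(z)$.
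\begin{enumerate}
\item If $T$ contains no principal component, then $\alpha(z)=0$.
\item If $T$ contains a principal component, and no tail in $T$ contains a
$(-1)$-curve, then $\alpha(z)>0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is clear if $T$ is a point. Otherwise $T$ is a chain of rational
curves. Either $z$ has two branches, and every term of $\alpha(z)$ is zero, or
$T$ is a tail, and $\alpha(z)=m(x)-N_{E_1}=0$ by Lemma \ref{tail}.

(2) The only negative terms of $\alpha(z)$ are the terms $-N_{E_1}$, for
$E_1\subset T$ rational with $v(E_1)=1$. Extend each such $E_1$ to a tail that
is maximal within $T$. This tail is not all of the connected curve $T$, so it is
attached to a component of $T$, which is principal by maximality.

For a principal component $E\subset T$, let $\tau(E)$ be the number of these
tails attached to $E$, and let $l(E)=v(E)-\tau(E)$ be the number of its other
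crossing points. We have $l(E)\geq1$, since otherwise $E$ and its tails would
make up all of $\X_k$, whereas $T\neq\X_k$. Since $E$ is principal,
$$
e(E)-\frac{\tau(E)}2=\Big(2g(E)-2+\frac{v(E)}2\Big)+\frac{l(E)}2
\geq\frac{l(E)-1}2 .
$$
By Lemma \ref{tail}, each tail attached to $E$ contributes at least $-N_E/2$ to
$\alpha(z)$. Therefore
$$
\alpha(z)\geq\varepsilon(z)+\sum_{E\subset T\text{ principal}}
N_E\,\frac{l(E)-1}{2},
$$
and no term on the right is negative.

If $z$ has one branch, then $\varepsilon(z)>0$. If it has several, join two of
them by a path of distinct components of $T$. Some component $E$ of the path is
principal, for otherwise the path would be all of $T$. The path enters and leaves
$E$ at two different crossing points. Neither leads into a tail attached to $E$,
because such a tail is a dead end. Hence $l(E)\geq2$. In both cases
$\alpha(z)>0$.
\end{proof}

\section{The special fiber after base change}

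\subsection{Setup}\label{setup2}
We keep the notation of Section \ref{setup}. Let $d$ be prime to $p$, and assume
that
\begin{equation}\label{divides}
N_F \text{ divides } d \text{ for all } F\in\F.
\end{equation}
Put $\varpi=\pi^{1/d}$ and $G=\mathrm{Gal}(K_d/K)$. Let $f:\Y\to\Z$ be the
normalization of $\Z$ in the function field $K_d(X)$. This field is Galois over
$K(X)$ with group $G$, and $\Z$ is normal. So $f$ is finite, $G$ acts
transitively on its fibers, and $\Y$ is a model of $X_{K_d}$ over $R[\varpi]$.

Let $C$ be the normalization of $(\Y_k)_{\mathrm{red}}$. Then $f$ induces a
finite $G$-invariant map $C\to D$. We write $C_F$ for the possibly disconnected
curve above $F\in\F$.

\begin{lemma}\label{kummer}
The fiber $\Y_k$ is reduced. The cover $C_F\to F$ is tamely ramified of degree
$N_F$, and its fiber over a closed point $x$ is a single $G$-orbit of $m(x)$
points.
\end{lemma}

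\begin{proof}
Put $N=N_F$ and write $\pi=ut^N$ in $\OO_{\X,x}$, where $t$ is a local equation
of $F$. The order at $x$ of $\bar u=u|_F$ is the multiplicity of the other
component through $x$, or $0$ if there is none. Let $A$ be the local ring of
$\X$ at the generic point of $F$; it is also a local ring of $\Z$. The algebra
$$
B=A[w,\varpi]/(w^N-u,\ \varpi^{d/N}-wt)
$$
is finite and free over $A$, and $B[1/t]=K(X)[\varpi]/(\varpi^d-\pi)=K_d(X)$. As
$w$ is a unit,
$$
B/\varpi B=k(F)[w]/(w^N-\bar u),
$$
which is a product of fields because $N$ is prime to $p$. Every maximal ideal of
$B$ contains $t$, hence $\varpi$, and is therefore locally generated by
$\varpi$. So $B$ is regular, and is the integral closure of $A$ in $K_d(X)$.

It follows that $\Y_k$ is generically reduced. Being a Cartier divisor on a
normal scheme, it has no embedded points, so it is reduced. It also follows that
$C_F$ is the Kummer cover $w^N=\bar u$ of $F$, on which $G$ acts through the
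surjection $\boldsymbol{\mu}_d\to\boldsymbol{\mu}_N$. The fiber of this cover
over $x$ is one orbit of $\gcd(N,\mathrm{ord}_x\bar u)=m(x)$ points.
\end{proof}

\subsection{Nodes}
For a closed point $y$ of $\Y_k$, with $r_y$ and $\delta_y$ as in (D), define
$$
\beta(y)=\begin{cases}
2\delta_y & \text{if $f(y)$ has one branch,}\\
2\delta_y-r_y & \text{if $f(y)$ has several branches.}
\end{cases}
$$

\begin{prop}\label{beta}
Let $y\in\Y_k$ be a closed point.
\begin{enumerate}
\item We have $\beta(y)\geq0$, with equality if and only if either $y$ is a
smooth point of $\Y_k$, or $y$ is a node and $f(y)$ has several branches.
\item If $\Y$ is regular and semi-stable, then $\beta(y)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is clear if $f(y)$ has one branch. Suppose that it has several. Each of
them lifts to a point of $C$, and after translating by $G$ we may take this point
to lie above $y$. Hence $r_y\geq2$. By (D) we get $\beta(y)\geq r_y-2\geq0$, and
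$\beta(y)=0$ exactly when $(r_y,\delta_y)=(2,1)$.

(2) By (1), we need only exclude that $y$ is a node and $f(y)$ has one branch.
In that case the two points of $C$ above $y$ have the same image in $D$. By Lemma
\ref{kummer}, some $\sigma\in G$ carries one to the other. Then $\sigma$ fixes
$y$ and exchanges the two points, so its order $h$ is even. Moreover
$\sigma\varpi=\zeta\varpi$, where $\zeta$ has order $h$, both in $R^*$ and in
$k^*$.

Let $\mm$ be the maximal ideal of the regular local ring $\OO_{\Y,y}$. As $y$ is
a node, $\varpi$ lies in $\mm^2$, and its class in
$\mm^2/\mm^3=\mathrm{Sym}^2(\mm/\mm^2)$ is a product $\xi\eta$, where the basis
$\xi,\eta$ of $\mm/\mm^2$ defines the two tangent lines. These are exchanged, so
$\sigma\xi=a\eta$ and $\sigma\eta=b\xi$ with $a,b\in k$, and
$\sigma\varpi=\zeta\varpi$ gives $ab=\zeta$. Thus $\sigma^2$ acts on $\mm/\mm^2$
as $\zeta$, and $\sigma^h$ acts as $\zeta^{h/2}\neq1$. This contradicts
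$\sigma^h=\mathrm{id}$.
\end{proof}

\subsection{Comparison of genera}

\begin{prop}\label{identity}
We have $\sum_z\alpha(z)=\sum_y\beta(y)$, where $z$ and $y$ run over the closed
points of $\Z_k$ and $\Y_k$.
\end{prop}

\begin{proof}
Let $\Sigma\subset D$ be the finite set of points that map to crossing points of
$\X_k$. By Lemma \ref{kummer} and the Riemann--Hurwitz formula,
$$
-2\chi(\OO_{C_F})=N_F(2g(F)-2)+\sum_{x\in\Sigma\cap F}(N_F-m(x))
=N_F\,e(F)-\sum_{x\in\Sigma\cap F}m(x).
$$
By flatness $\chi(\OO_{\Y_k})=1-g$, so (D) gives
$$
2g-2=\sum_{F\in\F}N_F\,e(F)-\sum_{x\in\Sigma}m(x)+\sum_y2\delta_y .
$$
Comparing with \eqref{genus}, we find
\begin{equation}\label{compare}
\sum_{E\notin\F}N_E\,e(E)+\sum_{x\in\Sigma}m(x)=\sum_y2\delta_y .
\end{equation}

Now group the points of $\Sigma$ by their image $z\in\Z_k$. If $z$ has one
branch, this branch lies in $\Sigma$ exactly when $\rho^{-1}(z)$ is a curve, so
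$z$ contributes $\varepsilon(z)$ to the second sum. If $z$ has several branches,
they all lie in $\Sigma$. By Lemma \ref{kummer}, $z$ then contributes the number
of points of $C$ above it, which is $\sum_{f(y)=z}r_y$. Moving the contributions
of this second kind to the right side of \eqref{compare} gives the result.
\end{proof}

\section{The minimal extension}

\subsection{Stable reduction}

\begin{thm}\label{sufficient}
If $d$ is prime to $p$ and divisible by $n$, then $X$ has stable reduction over
$K_d$.
\end{thm}

\begin{proof}
By (B), there is a morphism $\rho:\X_{\min}\to\Z$ contracting exactly the
non-principal components. Condition \eqref{divides} holds, so we can form $\Y$ as
in Section \ref{setup2}. Every $\alpha(z)$ vanishes by Proposition
\ref{alpha}(1), so $\sum_y\beta(y)=0$ by Proposition \ref{identity}. By
Proposition \ref{beta}(1), every singular point of the reduced curve $\Y_k$ is a
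node. Thus $\Y$ is semi-stable, and (C) applies.
\end{proof}

\subsection{Minimality}

\begin{thm}\label{necessary}
If $d$ is prime to $p$ and $X$ has stable reduction over $K_d$, then $n$ divides
$d$.
\end{thm}

\begin{proof}
Let $\Y$ be the minimal regular model of $X_{K_d}$, which is semi-stable by (C).
By its uniqueness, the action of $G=\mathrm{Gal}(K_d/K)$ on $X_{K_d}$ extends to
$\Y$. The quotient $\Z=\Y/G$ is a model of $X$, and $\Y$ is its normalization in
$K_d(X)$.

By (A), we can choose an SNC-model $\X$ with a morphism $\rho:\X\to\Z$. Take one
with as few components as possible. Then no tail in a fiber of $\rho$ contains a
$(-1)$-curve. Indeed, such a curve meets at most two other components, each of
them once, so blowing it down gives a smaller SNC-model, through which $\rho$
factors.

Let $F$ be a component not contracted by $\rho$, and write $\pi=ut^{N_F}$ at its
generic point, with $u$ a unit. Since $\Y_k$ is reduced, $\pi$ has order $d$
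along any component of $\Y_k$ above $\rho(F)$. Hence $N_F$ divides $d$, and we
are in the situation of Section \ref{setup2}.

Every $\beta(y)$ vanishes by Proposition \ref{beta}(2), so $\sum_z\alpha(z)=0$ by
Proposition \ref{identity}. By Proposition \ref{alpha}, no principal component of
$\X$ is contracted by $\rho$. So all of them have multiplicity dividing $d$.
Finally, $\X$ is obtained from $\X_{\min}$ by blowing up closed points. Passing
to a strict transform preserves $N_E$ and $g(E)$ and does not decrease $v(E)$.
Hence the multiplicity of every principal component of $\X_{\min}$ divides $d$ as
well.
\end{proof}

\subsection{Saito's criterion}

\begin{proof}[Proof of Theorem \ref{main}]
If (1) holds, then $L=K_d$ with $d$ prime to $p$, and $n$ divides $d$ by Theorem
\ref{necessary}. This gives (2). If (2) holds, then $L\subset K_n$ by Theorem
\ref{sufficient}. So $L=K_d$ for a divisor $d$ of $n$, and Theorem
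\ref{necessary} forces $d=n$. This gives (1), and also $L=K_n$.

Under (3), no component with multiplicity divisible by $p$ is principal, so (2)
holds. Conversely, assume (2), and let $E$ be a component violating (3). Then $p$
divides $N_E$, so $E$ is rational with $v(E)\leq2$. Either $v(E)=1$, or $v(E)=2$
and $p$ divides the multiplicity of one of the neighbors of $E$. Since
$E\cdot\X_{\min,k}=0$, the multiplicities of the neighbors, counted once for each
crossing point, add up to a multiple of $N_E$. In both cases $p$ therefore
divides all of them, and so every neighbor of $E$ violates (3) too. By
connectedness, $p$ divides the multiplicity of every component. As there is a
principal component, this contradicts (2).
\end{proof}

\end{document}
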